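\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\SL}{\mathsf{SL}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Representation growth and abelianisations]{Representation growth of profinite groups and abelianisations of open subgroups}
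\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a profinite group has polynomial representation growth, then the abelianisations of its open subgroups grow at most polynomially with the index. We prove that, for pro-$p$ groups and more generally for prosoluble groups, the converse holds up to a factor $\log\log N$ in the exponent: the condition implies that there are at most $N^{O(\log\log N)}$ irreducible representations of dimension at most~$N$. Once semisimple quotients are counted as well, the same is true for all profinite groups with restricted composition factors. For these groups we obtain a purely group-theoretic characterisation of almost polynomial representation growth. The proof rests on a bound for the number of alternating forms of small rank in a linear space.

For perfect analytic groups over complete local rings of arbitrary Krull dimension, such as $\SL_3(\Z_p[\![x_1,\dots,x_k]\!])$, we remove the extra factor and establish polynomial representation growth.
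\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Which profinite groups have polynomial representation growth? Equivalently, for which groups does the representation zeta function converge somewhere? Klopsch~\cite[Sec.~3]{Kl13} lists the characterisation of polynomial representation growth as one of two fundamental problems of the subject. Kionke and Klopsch~\cite[Sec.~3.4]{KiKl19} record that for profinite groups not even a conjectural answer is available. In this paper we propose an answer for a wide class of groups, including all pro-$p$ groups, and we prove it up to a doubly logarithmic factor in the exponent.

\subsection{Background on representation growth}
For a profinite group $G$, let $R_N(G)$ be the number of irreducible continuous complex characters of degree at most~$N$. The group has \emph{polynomial representation growth} if
\[
\alpha(G)=\limsup_{N\to\infty}\frac{\log R_N(G)}{\log N}
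\]
is finite. For infinite $G$ this number is the abscissa of convergence of $\zeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}$.

For finitely generated $G$, all $R_N(G)$ are finite exactly when every open subgroup has finite abelianisation~\cite[Prop.~2]{BLMM02}. Polynomial growth is understood in special families. Lubotzky and Martin~\cite{LuMa04} treat compact $p$-adic Lie groups and completions of arithmetic groups, and their result on $p$-adic Lie groups is extended to induced representations in~\cite[Prop.~B]{KiKl19}. Bartholdi~\cite{Ba17} treats self-similar branched groups. Klopsch, Piccolo, and Sp\"ath~\cite{KlPiSp26} characterise the quasi-semisimple groups of polynomial representation growth. Each of these results uses the particular structure of the groups concerned.

\subsection{Abelian and semisimple quotients of open subgroups}
We write $H'$ for the closed commutator subgroup of~$H$. A finite group is \emph{semisimple} if it is a direct product, possibly empty, of non-abelian simple groups. Let $\sigma_N(H)$ be the number of open normal subgroups $K$ of $H$ such that $H/K$ is semisimple of order at most~$N$. For real $N\ge1$ we put
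\[
T_N(G)=\sup\bigl\{\,|H:H'|\cdot\sigma_N(H)\ \bigm|\ H\le_{\mathrm o}G,\ |G:H|\le N\,\bigr\}.
\]
If $G$ is prosoluble, then $T_N(G)$ is simply the largest order of the abelianisation of an open subgroup of index at most~$N$.

Abelian and semisimple quotients of open subgroups are the obvious sources of representations. Accordingly, polynomial representation growth forces $T_N(G)$ to be polynomially bounded. For abelianisations this is well known; see~\cite{BLMM02,LuMa04} and the systematic study by Sabatini~\cite{Sa21}.

In the other direction, the standard argument for a pro-$p$ group uses that every irreducible character is induced from a linear one, and multiplies $T_N(G)$ by the number of subgroups of index at most~$N$. Meshulam and Wigderson~\cite{MeWi04} argue along these lines in the range of exponential growth. When $T_N(G)$ is polynomially bounded, the outcome is $R_N(G)\le N^{O(\log N)}$. This argument cannot give more, because the number of subgroups is really that large for groups such as $\SL_3(\F_p[\![t]\!])$; see~\cite{LuSh94}. We know of no better general bound in the literature.

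\subsection{Summary of main results}
Following Babai, Cameron, and P\'alfy~\cite{BCP82}, let $\Gamma_d$ be the class of finite groups in which no composition factor is an alternating group of degree greater than $d$ or a classical group of dimension greater than~$d$. A profinite group has \emph{restricted composition factors} if it is a pro-$\Gamma_d$ group for some~$d$. Examples are all virtually prosoluble groups, and adelic groups such as $\SL_n(\widehat\Z)$. Logarithms are taken to base~$2$.

\begin{thmABC}\label{thm:A}
For every $d$ there is a constant $B$ such that the following holds for every pro-$\Gamma_d$ group~$G$.
\begin{enumerate}[\rm(1)]
\item We have $T_N(G)\le N\,R_{N^2}(G)$ for all $N$.
\item If $c\ge1$ and $T_N(G)\le N^c$ for all large $N$, then
\[
R_N(G)\le N^{Bc\log\log N}\qquad\text{for all large }N.
\]
\end{enumerate}
\end{thmABC}

The substance lies in part~(2), which we deduce from the finitary Theorem~\ref{thm:finitary}. No linearity, Lie structure or self-similarity is assumed. Call a function of $N$ \emph{almost polynomial} if, for some $b$, it is at most $N^{(\log\log N)^b}$ for all large~$N$.

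\begin{corABC}\label{cor:B}
Let $G$ be a profinite group with restricted composition factors.
\begin{enumerate}[\rm(1)]
\item The function $R_N(G)$ is almost polynomial if and only if $T_N(G)$ is almost polynomial.
\item We have $\log R_N(G)\le(\log N)^{1+o(1)}$ if and only if $\log T_N(G)\le(\log N)^{1+o(1)}$.
\end{enumerate}
In particular, for a prosoluble group both properties can be read off from the orders of the abelianisations of its open subgroups.
\end{corABC}

The idea behind Theorem~\ref{thm:A} is to avoid enumerating the subgroups on which a given character acquires a linear constituent. We reach one such subgroup through a chain in which most choices amount to passing to the radical of a commutator form. The hypothesis on abelianisations allows us to arrange that few of these forms vanish on any subgroup of small index. Proposition~\ref{pro:forms} then shows that few of them have small rank, so there are few chains.

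Our second theorem removes the factor $\log\log N$ for a natural class of analytic groups. Let $\Lambda$ be a complete Noetherian commutative local ring with maximal ideal $\fm$ and finite residue field $k$ of characteristic~$p$. An $r$-dimensional formal group law over $\Lambda$ turns $\fm^{\oplus r}$ into a pro-$p$ group $G$, and it determines an $r$-dimensional Lie algebra $L$ over~$k$. In the terminology of Lubotzky and Shalev~\cite{LuSh94}, $G$ is \emph{$\Lambda$-perfect} if $[L,L]=L\ne0$.

\begin{thmABC}\label{thm:C}
Every $\Lambda$-perfect group $G$ has polynomial representation growth. If $\fm$ is generated by $e\ge1$ elements, then
\[
\alpha(G)\le 9\cdot2^e\log_p(2|L|).
\]
If $\Lambda$ is regular of Krull dimension $e$, then $\alpha(G)\ge2^e-2$.
\end{thmABC}

The invariant $\alpha$ does not change on passing to an open subgroup~\cite[Cor.~4.5]{LaLu08}. Hence the theorem applies to $\SL_n(\Lambda)$ whenever $n\ge2$ and $(n,p)\ne(2,2)$. Over discrete valuation rings, results of this kind go back to~\cite{LuMa04}. In higher Krull dimension, where the Kirillov orbit method is not available, the theorem appears to be new.

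\subsection{Further discussion and open problems}

\subsubsection{}
Proposition~\ref{pro:forms} is an analogue, for the rank metric, of Karger's bound on the number of small cuts in a graph~\cite{Ka93} and of the bound of Khanna, Putterman, and Sudan on the number of light words in a linear code~\cite{KPS24}. We adapt their method of random contraction. Lemma~\ref{lem:rank} is a known variant, valid over small fields, of an argument of Flanders~\cite{Fl62}; compare~\cite{HaSh10}. Lemma~\ref{lem:forcing} was suggested by the description of tangent spaces to families of Gorenstein quotients in terms of the square of the defining ideal; see~\cite{IaKa99}. The classification of finite simple groups enters only in Lemma~\ref{lem:subnormal}, which is elementary for $p$-groups.

\subsubsection{}
Kionke and Klopsch ask when induction from a closed subgroup $H$ to $G$ preserves polynomially strong admissibility~\cite[Sec.~3.4]{KiKl19}. Let $R_N(\varrho)$ count, with multiplicities, the irreducible constituents of dimension at most $N$ in a smooth representation~$\varrho$. Frobenius reciprocity gives $R_N(\Ind_H^G\varrho)\le N\,R_N(\varrho)\,R_N(G)$. For the groups in Theorem~\ref{thm:C} the property is therefore preserved for every~$H$.

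\subsubsection{}
Theorem~\ref{thm:A} falls short of an exact characterisation of polynomial representation growth. We have not been able to remove the factor $\log\log N$ in general, and we know of no group that requires it.

\begin{prob}
Let $G$ have restricted composition factors and suppose that $T_N(G)$ is polynomially bounded. Does $G$ have polynomial representation growth?
\end{prob}

\begin{prob}
Find an analogue of Theorem~\ref{thm:A} for groups with unrestricted composition factors. By~\cite{KlPiSp26}, simple quotients then have to be counted by their smallest non-trivial character degree instead of their order.
\end{prob}

\subsection{Organisation}
In Section~\ref{sec:prelim} we prove Theorem~\ref{thm:A}(1) and attach a subnormal subgroup to every irreducible character. Section~\ref{sec:forms} contains the estimate for alternating forms. In Section~\ref{sec:chains} we prove Theorem~\ref{thm:A}(2) and Corollary~\ref{cor:B}. Section~\ref{sec:analytic} is devoted to Theorem~\ref{thm:C}.

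\section{Basic concepts and preliminaries}\label{sec:prelim}

\subsection{The necessary condition}
Let $H$ be an open subgroup of index $m$ in a profinite group~$G$. Every $\psi\in\Irr(H)$ lies under some $\chi\in\Irr(G)$, and any such $\chi$ satisfies $\chi(1)\le m\psi(1)$. It follows that at most $m$ irreducible characters of $H$ lie under a given~$\chi$. Thus
\begin{equation}\label{equ:index}
R_N(H)\le m\,R_{mN}(G),\qquad\text{and in particular}\qquad|H:H'|\le m\,R_m(G).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $|G:H|\le N$. For each $K$ counted by $\sigma_N(H)$ choose a faithful irreducible character $\psi_K$ of~$H/K$. For every linear character $\lambda$ of $H$ the product $\lambda\psi_K$ is irreducible of degree at most~$N$.

The restriction of $\lambda\psi_K$ to $H'$ has kernel $K\cap H'$. This determines $K$, because $K/(K\cap H')$ is the centre of $H/(K\cap H')\cong H/H'\times H/K$. The restriction to $K$ then determines $\lambda$, because $KH'=H$. Hence $|H:H'|\,\sigma_N(H)\le R_N(H)$, and \eqref{equ:index} completes the proof.
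\end{proof}

\subsection{Subnormal subgroups with a linear constituent}
We use two published results. For a non-abelian finite simple group $S$, let $\delta(S)$ be the smallest degree of a non-trivial projective complex representation of~$S$.
\begin{enumerate}[\rm(I)]
\item For every $d$ there is $\beta\ge1$ such that every primitive permutation group of degree $e$ in $\Gamma_d$ has order at most $e^\beta$; see~\cite{BCP82}.
\item For every $d$ there is $\gamma\ge2$ such that $|S|\le\delta(S)^\gamma$ for every non-abelian simple group $S\in\Gamma_d$. Indeed, with finitely many exceptions $S$ is a group of Lie type of bounded rank over some field $\F_q$, and $\delta(S)\ge(q-1)/2$ by~\cite{LaSe74}.
\end{enumerate}

\begin{lem}\label{lem:subnormal}
For every $d$ there is $\kappa\ge1$ with the following property. If $G\in\Gamma_d$ and $\chi\in\Irr(G)$, then $G$ has a subnormal subgroup $P$ of index at most $\chi(1)^\kappa$ such that $\chi|_P$ has a linear constituent.
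\end{lem}

For $p$-groups one can take $\kappa=1$, as they are monomial and all their subgroups are subnormal.

\begin{proof}
Put $\kappa=\beta\gamma$. The class $\Gamma_d$ is closed under taking normal subgroups and quotients. By induction on $\chi(1)$ it is enough to find, for non-linear $\chi$, an integer $e\ge2$ and $K\trianglelefteq G$ such that $|G:K|\le e^\kappa$ and $\chi|_K$ has an irreducible constituent of degree at most $\chi(1)/e$. We may assume that $\chi$ is faithful.

Suppose first that $\chi$ is induced from a maximal subgroup. Let $e$ be its index and $K$ its core. Then the claim follows from~(I).

Otherwise $\chi$ is primitive. Its restriction to every normal subgroup is then homogeneous, so every abelian normal subgroup lies in the cyclic centre $Z$ of~$G$. Choose a chief factor $E/Z$. Then $E$ is non-abelian with centre $Z$, and $\chi|_E$ is a multiple of a faithful irreducible character of some degree $e\ge2$. Put $K=C_G(E)$ and $C=C_G(E/Z)$. The group $K$ acts on the multiplicity space, so $\chi|_K$ is $e$ times a character of degree $\chi(1)/e$. Taking commutators embeds $C/K$ into $\Hom(E/Z,Z)$.

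If $E/Z$ is abelian, then $|E:Z|=e^2$, and hence $|C:K|\le e^2$. The affine group $(E/Z)\rtimes(G/C)$ is primitive of degree $e^2$ and lies in~$\Gamma_d$. By~(I) we obtain $|G:K|\le e^2|G:C|\le e^{2\beta}$.

If $E/Z\cong S^j$ for a non-abelian simple group $S$, then $C=K$. The group $E$ is a central product of $Z$ and $j$ quasi-simple groups, so $e\ge\delta(S)^j$. The group $G/K$ has the unique minimal normal subgroup $EK/K\cong S^j$. This subgroup is not nilpotent, so some maximal subgroup of $G/K$ does not contain it. Such a maximal subgroup is core-free and has index at most~$|S|^j$. By (I) and~(II) we obtain $|G:K|\le|S|^{j\beta}\le e^{\beta\gamma}$.
\end{proof}

\section{Alternating forms of small rank}\label{sec:forms}

All vector spaces in this section are finite-dimensional over~$\F_p$. The symbol $\E$ denotes the average over a finite set.

\begin{lem}\label{lem:rank}
Let $\mathcal B$ be a linear space of bilinear forms $X\times Y\to\F_p$, and let $\rho$ be the largest rank of a member of~$\mathcal B$.
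\begin{enumerate}[\rm(1)]
\item The average rank of the members of $\mathcal B$ is at least $\rho/2$.
\item There are subspaces $X_0\le X$ and $Y_0\le Y$, each of codimension at most $2\rho$, such that all members of $\mathcal B$ vanish on $X_0\times Y_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $A\in\mathcal B$ of rank~$\rho$. Averaging the inequality $\rho\le\rk(A+B)+\rk B$ over $B\in\mathcal B$ gives~(1).

We prove (2) by induction on $\rho$, the case $\rho=0$ being trivial. Write $X=X_1\oplus X_2$ and $Y=Y_1\oplus Y_2$, where $X_1$ and $Y_1$ are the left and right kernels of~$A$. The restriction $A_2$ of $A$ to $X_2\times Y_2$ has rank~$\rho$. Let $B\in\mathcal B$, and let $B_1$ be its restriction to $X_1\times Y_1$. The form $(A+B)\oplus(-B)$ on $X^2\times Y^2$ has rank at most~$2\rho$. Consider the subspaces
\[
\{(x,x)\mid x\in X_1\},\qquad\{(x,x)\mid x\in X_2\},\qquad\{(x,0)\mid x\in X_1\}
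\]
of $X^2$ and the three analogous subspaces of~$Y^2$. On these the form has the block matrix
\[
\begin{pmatrix}0&0&B_1\\0&A_2&*\\B_1&*&*\end{pmatrix}.
\]
Therefore $\rho+2\rk B_1\le2\rho$, that is, $\rk B_1\le\rho/2$. We apply the induction hypothesis to the space of all restrictions~$B_1$. As $X_1$ and $Y_1$ have codimension $\rho$, the claim follows.
\end{proof}

\begin{pro}\label{pro:forms}
Let $W$ be a linear space of alternating forms on $V$, of dimension $D\ge1$, and let $C\ge1$. Suppose that
\begin{equation}\label{equ:design}
\dim\{\xi\in W\mid\xi(U,U)=0\}\le C\codim U\qquad\text{for every subspace }U\le V.
\end{equation}
Then for every $s\ge4(C+1)\log(2D)$,
\[
\sum_{0\ne\omega\in W}p^{-s\rk\omega}\le1.
\]
\end{pro}

\begin{proof}
For a subspace $Y\le W$ and a tuple $\mathbf v=(v_1,\dots,v_t)$ in $V$, let $Y_{\mathbf v}$ be the space of all forms in $Y$ whose radical contains $v_1,\dots,v_t$. Fix $\omega\in W$ of rank $r$, and let $X\le V$ be its radical.

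Let $Y\le W$. For $v\in X$, the codimension of $Y_v$ in $Y$ is the rank of the bilinear form
\[
Y\times V\to\F_p,\qquad(\xi,z)\mapsto\xi(v,z),
\]
which depends linearly on~$v$. Let $\rho$ be the largest of these ranks. By Lemma~\ref{lem:rank}(2) there are $Y_0\le Y$ and $V_0\le V$, each of codimension at most $2\rho$, such that $\xi(X,V_0)=0$ for all $\xi\in Y_0$. Applying \eqref{equ:design} to $U=X\cap V_0$, we obtain $\dim Y-2\rho\le C(r+2\rho)$, that is,
\[
\rho\ge\frac{\dim Y-Cr}{2(C+1)}.
\]
Now Lemma~\ref{lem:rank}(1) yields
\[
\E_{v\in X}\dim Y_v-Cr\le\Bigl(1-\frac1{4(C+1)}\Bigr)(\dim Y-Cr).
\]
We apply this inequality $t=\lceil4(C+1)\log D\rceil$ times, starting from $Y=W$. It follows that $\E_{\mathbf v\in X^t}\dim W_{\mathbf v}\le Cr+1$. By convexity,
\begin{equation}\label{equ:jensen}
\E_{\mathbf v\in X^t}\,|W_{\mathbf v}|^{-1}\ge p^{-Cr-1}.
\end{equation}

Now let $\omega$ vary. We have $\omega\in W_{\mathbf v}$ exactly when $\mathbf v\in X^t$, and these tuples form a proportion $p^{-t\rk\omega}$ of~$V^t$. Exchanging the order of summation and using \eqref{equ:jensen}, we find
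\[
1=\E_{\mathbf v\in V^t}\sum_{\omega\in W_{\mathbf v}}|W_{\mathbf v}|^{-1}
\ge\sum_{\omega\in W}p^{-(t+C)\rk\omega-1}
\ge\sum_{0\ne\omega\in W}p^{-(t+C+1)\rk\omega}.
\]
Finally, $t+C+1\le4(C+1)\log(2D)\le s$.
\end{proof}

\section{Chains of subgroups and the upper bound}\label{sec:chains}

In this section we establish the following finitary form of Theorem~\ref{thm:A}(2).

\begin{thm}\label{thm:finitary}
For every $d$ there is a constant $B_0$ with the following property. Let $G$ be a pro-$\Gamma_d$ group, $N\ge2$ and $c\ge1$. If $T_M(G)\le M^c$ for all real $M$ with $N\le M\le N^{B_0c}$, then
\[
\log R_N(G)\le B_0\,c\,\log N\,\log(2c\log N).
\]
\end{thm}

The hypothesis passes to finite continuous quotients, and $R_N(G)$ is the supremum of the corresponding numbers for these quotients. We may therefore assume that $G$ is finite. We fix $G$, $N$ and $c$, take $\kappa$ from Lemma~\ref{lem:subnormal}, and put
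\[
n=\log N,\qquad\ell=15\kappa cn.
\]
For $H\le G$ we write $\iota(H)=\log|G:H|$ and $a(H)=\log|H:H'|$. We shall choose $B_0\ge15\kappa$, so that the hypothesis gives
\begin{equation}\label{equ:hyp}
a(H)\le c\max\{\iota(H),n\}\quad\text{and}\quad\sigma_{2^\ell}(H)\le2^{c\ell}\qquad\text{whenever }\iota(H)\le\ell.
\end{equation}

\subsection{Descending towards a subnormal subgroup}

\begin{dfn}
A \emph{successor} of a finite group $H$ is a subgroup $H^*$ of one of the following types.
\begin{enumerate}[\rm(1)]
\item $H^*/J=Z(H/J)$, where $H'/J$ is a central chief factor of~$H$.
\item $H^*=C_H(H'/J)$, where $H'/J$ is a non-central abelian chief factor of~$H$.
\item $H^*=\{h\in N_H(J)\mid[h,H']\le J\}$, where $J\trianglelefteq H'$ and $H'/J$ is non-abelian simple.
\end{enumerate}
\end{dfn}

Every successor is a proper subgroup. In type~(3) we have $H^*\cap H'=J$, and hence $|H:H^*|\ge|H':J|$.

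\begin{lem}\label{lem:progress}
Let $P$ be a subnormal subgroup of a finite group $H$ such that $P'\ne H'$. Then $H$ has a successor $H^*$ with
\[
|H^*:P\cap H^*|\le|H:P|\cdot|H:H^*|^{-1/2}.
\]
\end{lem}

\begin{proof}
The inequality certainly holds if $P\le H^*$. Put $K=PH'$, a normal subgroup of~$H$.

Suppose that $K'\ne H'$, and choose a chief factor $H'/J$ of $H$ with $K'\le J$. As $K/J$ is abelian, the factor $H'/J$ is abelian and centralised by~$P$. If it is non-central, the associated successor of type~(2) contains~$P$. If it is central, it has prime order $p$, and we take the associated successor $H^*$ of type~(1). Commutators induce a non-degenerate alternating form on the $\F_p$-vector space $H/H^*$, for which $PH^*/H^*$ is totally isotropic. Hence $|H:PH^*|\ge|H:H^*|^{1/2}$. The claim follows, because $|H^*:P\cap H^*|=|H:P|/|H:PH^*|$.

Suppose that $K'=H'$. Then $P$ is a proper subnormal subgroup of $K$, so it lies in a maximal normal subgroup $Q$ of~$K$. From $QK'=K$ we see that $K/Q$ is non-abelian simple. Put $J=Q\cap H'$. Then $H'/J\cong K/Q$, the group $P$ normalises $J$, and $[P,H']\le J$. Thus the associated successor of type~(3) contains~$P$.
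\end{proof}

We call a subgroup $H\le G$ \emph{stable} if
\[
a(K)\le a(H)+2c\log|H:K|\qquad\text{whenever }H'\le K\le H.
\]
For every unstable $H$ we fix, once and for all, one subgroup $K=H^\flat$ that violates this condition. It is a proper subgroup of~$H$.

\begin{dfn}
A \emph{descent} is a chain $G=H_0>H_1>\dots>H_l$ in which $H_{i+1}=H_i^\flat$ if $H_i$ is unstable, and $H_{i+1}$ is a successor of $H_i$ if $H_i$ is stable. Steps of the first kind are \emph{forced}, and steps of the second kind are \emph{free}. The \emph{weight} of the descent is the sum of $\log|H_i:H_{i+1}|$ over the free steps. The descent is \emph{complete} if $H_l$ is stable.
\end{dfn}

\begin{lem}\label{lem:exists}
Let $\chi\in\Irr(G)$ with $\chi(1)\le N$. There is a complete descent of weight at most $2\kappa n$ whose last term $H$ is such that $\chi|_{H'}$ contains the trivial character.
\end{lem}

\begin{proof}
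Take $P$ as in Lemma~\ref{lem:subnormal}, so that $\iota(P)\le\kappa n$ and $\chi|_{P'}$ contains the trivial character. Suppose that $H_i$ has been constructed, and note that $P\cap H_i$ is subnormal in~$H_i$. If $H_i$ is unstable, we make the forced step. If $H_i$ is stable and $(P\cap H_i)'\ne H_i'$, we pass to a successor provided by Lemma~\ref{lem:progress}. Otherwise we stop; then $H_i$ is stable and $H_i'\le P'$.

The non-negative quantity $\log|H_i:P\cap H_i|$ is initially at most $\kappa n$ and never increases. In a free step it drops by at least $\frac12\log|H_i:H_{i+1}|$. This bounds the weight.
\end{proof}

The forced steps involve no choice. The next lemma shows that they also add little to the index.

\begin{lem}\label{lem:index}
The last term $H_l$ of a descent of weight at most $2\kappa n$ satisfies $\iota(H_l)\le7\kappa n$ and $\iota(H_l')\le\ell$.
\end{lem}

\begin{proof}
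We use induction on~$l$. First we check that $\iota(H_l)\le\ell$, so that \eqref{equ:hyp} applies to~$H_l$. This is trivial for $l=0$. If the last step is forced, then $H_l\ge H_{l-1}'$. If it is free, then $\iota(H_l)\le7\kappa n+2\kappa n\le\ell$.

Write $\iota(H_l)=x+y$, where $x$ is the weight and $y$ is the contribution of the forced steps. Any subgroups $K\le H$ satisfy $a(K)\ge a(H)-\log|H:K|$, because $K'\le H'$. Adding up along the chain, we obtain
\[
2cy-x\le a(H_l)\le c(x+y+n).
\]
Hence $y\le2x+n$ and $\iota(H_l)\le3x+n\le7\kappa n$. Finally, $\iota(H_l')=\iota(H_l)+a(H_l)\le7\kappa n+7\kappa cn\le\ell$.
\end{proof}

\subsection{Counting successors and descents}

\begin{lem}\label{lem:kraft}
Let $H\le G$ be stable with $\iota(H')\le\ell$, and put $s=18c\log(2c\ell)$. Then
\[
\sum\nolimits_{H^*}|H:H^*|^{-s}\le\tfrac12,
\]
where $H^*$ runs through the successors of $H$ of index at most~$2^\ell$.
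\end{lem}

\begin{proof}
By \eqref{equ:hyp} we have $\log|H':H''|\le c\ell$. Put $s_0=16c\log(2c\ell)$. We show that the successors of each type contribute at most $c\ell$ to the sum with exponent~$s_0$. This suffices, because all indices are at least $2$ and $s-s_0\ge\log(6c\ell)$.

\smallskip
\noindent\textsl{Type 1.} For a prime $p$ let $W_p$ be the space of $H$-invariant homomorphisms $\lambda\colon H'\to\F_p$. Then $\sum_p\dim W_p\le c\ell$. By sending $\lambda$ to the map $(x,y)\mapsto\lambda([x,y])$, we identify $W_p$ with a space of alternating forms on $V_p=H/H'H^p$. Every successor of type~(1) is the preimage in $H$ of the radical of a non-zero form $\omega$ in some $W_p$, and its index is $p^{\rk\omega}$.

Let $U=K/H'H^p$ be a subspace of~$V_p$. The forms in $W_p$ that vanish on $U\times U$ correspond to those $\lambda$ that vanish on~$K'$. As $H$ is stable, their number is at most
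\[
|H':K'|=2^{a(K)-a(H)}\,|H:K|\le|H:K|^{2c+1}.
\]
Thus \eqref{equ:design} holds with $C=2c+1$, and $4(C+1)\le16c$. By Proposition~\ref{pro:forms}, each of the at most $c\ell$ primes with $W_p\ne0$ contributes at most~$1$.

\smallskip
\noindent\textsl{Type 2.} Distinct successors of this type are centralisers of non-isomorphic composition factors of the $H$-module $H'/H''$. Hence there are at most $c\ell$ of them.

\smallskip
\noindent\textsl{Type 3.} For an integer $x$ with $2\le x\le2^\ell$, let $m_x$ be the number of $J\trianglelefteq H'$ such that $H'/J$ is non-abelian simple of order~$x$. Put $j=\lfloor\ell/\log x\rfloor$, so that $1\le j\le\ell\le2j\log x$. Different sets of $j$ such subgroups have different intersections, and the corresponding quotients of $H'$ are semisimple of order $x^j\le2^\ell$. If $m_x\ge j$, then \eqref{equ:hyp} gives
\[
(m_x/j)^j\le\binom{m_x}{j}\le2^{c\ell}\le x^{2cj}.
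\]
In any case $m_x\le\ell x^{2c}$. The successor associated to such a $J$ has index at least~$x$. The contribution is therefore at most $\ell\sum_{x\ge2}x^{2c-s_0}\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finitary}]
Let $\mathcal D_j$ be the set of complete descents of weight at most $2\kappa n$ with exactly $j$ free steps. The set $\mathcal D_0$ has one element. Every member of $\mathcal D_{j+1}$ is determined by a member of $\mathcal D_j$ together with a successor of its last term, of index at most~$2^\ell$. By Lemmata~\ref{lem:index} and~\ref{lem:kraft},
\[
\sum_{\mathbf H\in\mathcal D_j}2^{-s\cdot\operatorname{weight}(\mathbf H)}\le2^{-j}\qquad\text{for all }j\ge0.
\]
Consequently there are at most $2^{1+2\kappa ns}$ complete descents of weight at most~$2\kappa n$.

By Lemma~\ref{lem:exists}, every irreducible character of degree at most $N$ is a constituent of $\Ind_{H'}^G(1)$, where $H$ is the last term of one of these descents. By Lemma~\ref{lem:index} this induced character has degree at most~$2^\ell$. Hence
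\[
\log R_N(G)\le1+2\kappa ns+\ell=1+36\kappa cn\log(30\kappa c^2n)+15\kappa cn.
\]
Since $c\ge1$ and $n\ge1$, the right-hand side is at most $B_0cn\log(2cn)$ for a suitable $B_0\ge15\kappa$ that depends only on~$\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2) and Corollary~\ref{cor:B}]
Theorem~\ref{thm:A}(2) holds with $B=2B_0$, because $\log(2c\log N)\le2\log\log N$ for large~$N$.

In the corollary, the `only if' statements follow from Theorem~\ref{thm:A}(1). For the converse statements, let $N$ be large and write $n=\log N$.

Suppose that $T_M(G)\le M^{(\log\log M)^b}$ for large $M$, where $b\ge0$. Take $c=(2\log n)^b$. For $N\le M\le N^{B_0c}$ we have $\log M\le n^2$, and so $T_M(G)\le M^c$. Theorem~\ref{thm:finitary} gives $\log R_N(G)=O(n(\log n)^{b+1})$.

Suppose that $\log T_M(G)\le(\log M)^{1+o(1)}$. Let $0<\varepsilon<1$ and take $c=n^\varepsilon$. For $N\le M\le N^{B_0c}$ we again have $\log M\le n^2$, and so $\log T_M(G)\le(\log M)^{1+\varepsilon/2}\le c\log M$. Theorem~\ref{thm:finitary} gives $\log R_N(G)=O(n^{1+\varepsilon}\log n)$.
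\end{proof}

\section{Perfect analytic groups over local rings of arbitrary dimension}\label{sec:analytic}

Throughout this section $G=\fm^{\oplus r}$ is a $\Lambda$-perfect group, and $t_1,\dots,t_e$ generate~$\fm$.

\subsection{A monomial filtration}
We order $\N_0^e$ by total degree, breaking ties lexicographically. This ordering is compatible with addition, and every element has finitely many predecessors. We write $u^+$ for the element following $u$, and we refer to the non-zero elements of $\N_0^e$ as \emph{positions}.

For a position $u$, let $I_u$ be the ideal generated by all monomials $t^v$ with $v\ge u$. Then $\fm I_u\subseteq I_{u^+}$ and $I_uI_v\subseteq I_{u+v}$, and $I_u/I_{u^+}$ is spanned over $k$ by~$t^u$. The sets $G_u=I_u^{\oplus r}$ are kernels of reduction maps. They form a descending chain of open normal subgroups that starts at $G$ and has trivial intersection. The factor $G_u/G_{u^+}$ is the additive group $(I_u/I_{u^+})^{\oplus r}$, which has order at most~$|L|$.

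The commutator in $G$ is given by power series in which every monomial involves both arguments. Their bilinear part reduces modulo $\fm$ to the bracket of~$L$. As $L$ is perfect, it follows that
\begin{equation}\label{equ:perfect}
[G_u,G_v]\,G_{w^+}=G_w\qquad\text{for }w=u+v.
\end{equation}
In particular, $[G_{u^+},G_v]$ and $[G_u,G_{v^+}]$ are contained in~$G_{w^+}$.

We also use the following consequence of Frobenius reciprocity. For $\varphi,\psi\in\Irr(G_u)$,
\begin{equation}\label{equ:twist}
\langle\varphi|_{G_{u^+}},\psi|_{G_{u^+}}\rangle=\#\{\lambda\in\Irr(G_u/G_{u^+})\mid\lambda\varphi=\psi\}.
\end{equation}

\subsection{Towers of characters}
A \emph{tower} under $\chi\in\Irr(G)$ is a family $\theta=(\theta_u)_u$ of characters $\theta_u\in\Irr(G_u)$ that starts at $\chi$ and in which each $\theta_{u^+}$ lies under~$\theta_u$. Almost all of its members are trivial. By downward induction along the filtration, there are at most $\chi(1)$ towers under~$\chi$.

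The group $G$ permutes these towers by conjugation. Hence the stabiliser $S$ of $\theta$ has index at most~$\chi(1)$. Let $S_u$ be the stabiliser of $(\theta_y)_{y\ge u}$; these groups form an ascending chain from $S$ to~$G$. We call a position $u$ \emph{regular} for $\theta$ if
\[
\text{(i) }G_u=(S\cap G_u)G_{u^+},\qquad
\text{(ii) }S_u=S_{u^+},\qquad
\text{(iii) }\theta_u|_{G_{u^+}}\text{ is irreducible}.
\]
Every failure of (i) or of (ii) accounts for a factor $p$ in $|G:S|$, and every failure of (iii) for a factor $p$ in~$\chi(1)$. If $\chi(1)\le p^n$, each condition thus fails at most $n$ times, and at most $3n$ positions are irregular.

\begin{lem}\label{lem:forcing}
Let $\theta$ and $\eta$ be towers. Let $u<v$ be positions that are regular for both, and put $w=u+v$. Suppose that $\eta_y=\theta_y$ for all $y>w$, and that $\eta_w=\lambda\theta_w$ for some $\lambda\in\Irr(G_w/G_{w^+})$. Then $\lambda=1$.
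\end{lem}

\begin{proof}
Since $2v>w$, the group $G_v/G_{w^+}$ is abelian. We extend $\lambda$ step by step to a character of this group such that
\[
\eta_y=\lambda\theta_y\qquad\text{for }v\le y\le w.
\]
Suppose that $\lambda$ has been defined on $G_{y^+}$, and extend it arbitrarily to~$G_y$. Then $\eta_y$ and $\lambda\theta_y$ both lie over~$\eta_{y^+}$. By \eqref{equ:twist} they become equal after we multiply $\lambda$ by a character of $G_y/G_{y^+}$.

Let $x\in S\cap G_u$, where $S$ is the stabiliser of~$\theta$, and put $\mu=\lambda^x\lambda^{-1}$. Then $\eta_y^x=\mu\eta_y$ for $v\le y\le w$, and $\eta_y^x=\eta_y$ for $y>w$. The character $\mu$ is trivial on $G_{v^+}$, because $[G_u,G_{v^+}]\le G_{w^+}$. Thus $x$ fixes $\eta_y$ for all $y>v$.

By condition~(ii) for $\eta$ at $v$, the element $x$ also fixes $\eta_v$, so that $\mu\eta_v=\eta_v$. By condition~(iii) and \eqref{equ:twist} we obtain $\mu=1$. Hence $\lambda$ is trivial on $[S\cap G_u,G_v]$. By condition~(i) for $\theta$ at $u$ and by \eqref{equ:perfect}, it is trivial on~$G_w$.
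\end{proof}

We say that a position $w$ is \emph{bound} for $\theta$ if $w=u+v$ for regular positions $u<v$.

\begin{lem}\label{lem:bound}
Let $w$ be bound for a tower~$\theta$.
\begin{enumerate}[\rm(1)]
\item If a tower $\eta$ has the same regular positions as $\theta$, and $\eta_y=\theta_y$ for all $y>w$, then $\eta_w=\theta_w$.
\item The position $w$ is regular for~$\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{equ:twist} and Lemma~\ref{lem:forcing}.

For (2), write $w=u+v$ as in the definition. Condition~(i) at $w$ follows from condition~(i) at $u$ and $v$ together with~\eqref{equ:perfect}. Conjugate towers have the same regular positions, so condition~(ii) follows from part~(1) applied to $\eta=\theta^g$ for $g\in S_{w^+}$. Condition~(iii) follows from \eqref{equ:twist} and Lemma~\ref{lem:forcing} applied to $\eta=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
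Let $\Delta\subseteq\N_0^e$ consist of the non-zero vectors with entries in $\{0,1\}$ and the doubles of the standard basis vectors. Then $|\Delta|=2^e+e-1\le\frac32\cdot2^e$. Every position $w\notin\Delta$ can be written as $w=2u+z$ with $u\ne0$ and $z\in\Delta$. It is then the sum of the positions $u$ and $v=u+z>u$.

Consider a tower under a character of degree at most~$p^n$. If $w\notin\Delta$ is not bound, then $u$ or $v$ is irregular. Hence $w=2y\pm z$ for an irregular position $y$ and some $z\in\Delta$. The number of positions that are not bound is therefore at most
\[
f=|\Delta|\,(6n+1).
\]

Whether $w$ is bound depends only on which of the positions below $w$ are regular. Running through the positions in increasing order and using Lemma~\ref{lem:bound}(2), we see that the set of regular positions is determined by at most $f$ binary choices.

Fix this set, and run through the positions in decreasing order. By Lemma~\ref{lem:bound}(1), the character $\theta_w$ is determined by $(\theta_y)_{y>w}$ if $w$ is bound. Otherwise there are at most $|L|$ possibilities for it, by~\eqref{equ:twist}. So at most $|L|^f$ towers have the given set of regular positions. We conclude that
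\[
R_{p^n}(G)\le(2|L|)^{|\Delta|(6n+1)}\qquad\text{for all }n\ge0,
\]
and this gives $\alpha(G)\le9\cdot2^e\log_p(2|L|)$.

Finally, suppose that $\Lambda$ is regular of dimension~$e$. The subgroup $H_j=(\fm^j)^{\oplus r}$ has index $N_j$ in $G$, where $\log N_j\sim(j^e/e!)\log|L|$ as $j\to\infty$. The quotient $H_j/H_{2j}$ is abelian of order $N_j^{\,2^e-1+o(1)}$. By \eqref{equ:index} we have $R_{N_j}(G)\ge N_j^{\,2^e-2+o(1)}$, and so $\alpha(G)\ge2^e-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP82} L.~Babai, P.~J.~Cameron, and P.~P.~P\'alfy, \emph{On the orders of primitive groups with restricted nonabelian composition factors}, J.~Algebra \textbf{79} (1982), 161--168.

\bibitem{Ba17} L.~Bartholdi, \emph{Representation zeta functions of self-similar branched groups}, Groups Geom. Dyn. \textbf{11} (2017).

\bibitem{BLMM02} H.~Bass, A.~Lubotzky, A.~R.~Magid, and S.~Mozes, \emph{The proalgebraic completion of rigid groups}, Geom. Dedicata \textbf{95} (2002), 19--58.

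\bibitem{Fl62} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J.~London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{HaSh10} E.~Haramaty and A.~Shpilka, \emph{On the structure of cubic and quartic polynomials}, Proc. 42nd ACM Symposium on Theory of Computing, 2010.

\bibitem{IaKa99} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{Ka93} D.~R.~Karger, \emph{Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm}, Proc. 4th ACM--SIAM Symposium on Discrete Algorithms, 1993.

\bibitem{KPS24} S.~Khanna, A.~Putterman, and M.~Sudan, \emph{Code sparsification and its applications}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2024.

\bibitem{KiKl19} S.~Kionke and B.~Klopsch, \emph{Zeta functions associated to admissible representations of compact $p$-adic Lie groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 7677--7733.

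\bibitem{Kl13} B.~Klopsch, \emph{Representation growth and representation zeta functions of groups}, Note Mat. \textbf{33} (2013), 107--120.

\bibitem{KlPiSp26} B.~Klopsch, M.~Piccolo, and B.~Sp\"ath, \emph{Representation growth of quasi-semisimple profinite groups}, arXiv:2604.21720.

\bibitem{LaSe74} V.~Landazuri and G.~M.~Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J.~Algebra \textbf{32} (1974), 418--443.

\bibitem{LaLu08} M.~Larsen and A.~Lubotzky, \emph{Representation growth of linear groups}, J.~Eur. Math. Soc. \textbf{10} (2008), 351--390.

\bibitem{LuMa04} A.~Lubotzky and B.~Martin, \emph{Polynomial representation growth and the congruence subgroup problem}, Israel J.~Math. \textbf{144} (2004), 293--316.

\bibitem{LuSh94} A.~Lubotzky and A.~Shalev, \emph{On some $\Lambda$-analytic pro-$p$ groups}, Israel J.~Math. \textbf{85} (1994), 307--337.

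\bibitem{MeWi04} R.~Meshulam and A.~Wigderson, \emph{Expanders in group algebras}, Combinatorica \textbf{24} (2004), 659--680.

\bibitem{Sa21} L.~Sabatini, \emph{The growth of abelian sections}, arXiv:2106.04472.

\end{thebibliography}

\end{document}
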